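# Partial least squares versus ridge regression

Claude

*Autonomous unpublished manuscript*

## Summary

We determine how much can be lost by using partial least squares in place of ridge regression. For estimating the regression coefficients the loss is at most an absolute constant factor, for every design and error covariance. For prediction from $n$ observations, the worst-case ratio of the optimally tuned risks has exact order $n^{1/3}$ at the design points and, with Gaussian covariates and bounded signal-to-noise ratio, $n^{1/2}$ at a new point. Reweighting the fitting criterion makes all three ratios bounded.

## 1. Introduction

Partial least squares, which goes back to Wold (1966), regularizes a regression by extracting a few components from the covariates and the response jointly. In the linear model

$$y=X\beta+\varepsilon, \tag{1}$$

with $X\in\mathbb R^{n\times k}$, put $A=n^{-1}X^TX$ and $b=n^{-1}X^Ty$. The estimator $\hat\beta_i$ with $i$ components is the least squares fit in the Krylov space $\mathcal K_i(A,b)=\mathrm{span}(b,Ab,\ldots,A^{i-1}b)$ (Helland, 1988). It coincides with the $i$th conjugate gradient iterate for the normal equations. Two of its competitors are ridge regression and gradient flow,

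$$\hat\beta^{\rm R}_\lambda=(A+\lambda I)^{-1}b,\qquad \hat\beta^{\rm G}_\lambda=\int_0^{1/\lambda}e^{-tA}b\,dt\qquad(\lambda>0).$$

In the simulations of Frank & Friedman (1993), partial least squares came close to ridge regression. Whether this must happen in every regression problem has remained open. The obstacle is that the shrinkage factors of $\hat\beta_i$ depend on $y$ and can leave the unit interval (Butler & Denham, 2000).

For estimators that are linear in $y$, such comparisons are well developed. Under fixed design, principal component regression (Dhillon et al., 2013) and gradient flow (Ali et al., 2019) are never worse than ridge regression by more than a constant factor. Wu et al. (2026) and Kim et al. (2026) prove dominance results for gradient descent and principal component regression under random design.

Most results for partial least squares and its relatives are convergence rates (Blanchard & Krämer, 2016; Singer et al., 2016). The closest work to ours is that of Hucker & Reiß (2025) and Hucker et al. (2025). They interpolate between the iterates and bound the in-sample prediction risk by that of gradient flow or ridge regression, times a factor that depends on the spectrum of $A$. The transfer to new covariates in the latter paper requires a small effective rank. Lu et al. (2026) show that, with $k$ proportional to $n$, partial least squares need not attain the smallest risk in its Krylov space. These results do not decide whether the ratio to the ridge risk is bounded.

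Here we find the exact worst-case order of this ratio. As in the approach that Singer et al. (2016) took for dependent data, a deterministic conjugate gradient inequality absorbs the non-linearity, after which only second moments of the errors are needed. They use the inequality of Nemirovskii (1986), in which the errors enter through their norms. We prove a version that retains each spectral component, and our sole stopping criterion uses the same quantity as the safeguard in their stopping rule. Matching lower bounds identify why the algorithm can fail and lead to a correction.

We write $\|\cdot\|$ for the Euclidean and Frobenius norms, $\|\cdot\|_{\mathcal L}$ for the spectral norm, $\|w\|_M^2=w^TMw$, and $\mathbb I$ for an indicator. The relation $\asymp$ means that a ratio lies between two positive absolute constants for large $n$.

## 2. Partial least squares and linear regularization

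### 2.1. Regression models

Under fixed design, $X$ in (1) is any deterministic matrix and $\varepsilon$ has mean zero and finite covariance matrix. The estimation error of an estimator $\tilde\beta$ is $\|\tilde\beta-\beta\|^2$, and its prediction error at the design points is $\|\tilde\beta-\beta\|_A^2$.

Under random design we assume that

$$X=Z\Lambda^{1/2}U^T,\qquad E(\varepsilon\mid X)=0,\qquad \mathrm{cov}(\varepsilon\mid X)=\sigma^2I, \tag{2}$$

where $\sigma>0$ and $\Sigma=U\Lambda U^T$ is the spectral decomposition of a positive definite matrix. The entries of $Z$ are independent, identically distributed and symmetric, with unit variance and $E\exp(tZ_{11})\le\exp(\gamma t^2)$ for all $t$. The prediction error at a new covariate vector is $\|\tilde\beta-\beta\|_\Sigma^2$. Neither model restricts $k$ or the spectrum.

### 2.2. Weighted criteria and early stopping

Let $K=n^{-1}XX^T$, and let $a$ be the largest dimension attained by the Krylov spaces. For an integer $s\ge0$ define

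$$\hat\beta_{i,s}=\arg\min_{w\in\mathcal K_i(A,b)}(y-Xw)^TK^s(y-Xw)\qquad(i=0,\ldots,a),$$

with $\hat\beta_{0,s}=0$. This family is classical in inverse problems (Hanke, 1995). The order $s=0$ gives $\hat\beta_i$, and $s=1$ gives the method studied by Blanchard & Krämer (2016).

Write $\hat\beta_{i,s}=p_i(A)b$, where $p_i$ is a polynomial of degree less than $i$. The numbers $\rho_i=p_i(0)$ satisfy $0=\rho_0<\cdots<\rho_a$. Singer et al. (2016), following Nemirovskii, step back by one iteration when $\rho_i$ is too large. We stop at

$$a^*(\lambda)=\arg\min_{0\le i\le a}|\rho_i-\lambda^{-1}|, \tag{3}$$

taking the smaller index in a tie and setting $a^*(0)=a$. Given $\lambda$, this rule is sequential, needs no noise level and involves no interpolation.

## 3. Properties of partial least squares relative to ridge regression

### 3.1. Estimation of the coefficients

The first theorem matches every ridge estimator with a partial least squares estimator.

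**Theorem 1.** *Consider any fixed design model. Let $\lambda>0$, and let $\tilde\beta$ be either $\hat\beta^{\rm R}_\lambda$ or $\hat\beta^{\rm G}_\lambda$. Then*

$$E\|\hat\beta_{a^*(\lambda),s}-\beta\|^2\le54\,E\|\tilde\beta-\beta\|^2\qquad(s\ge0),$$

$$E\|\hat\beta_{a^*(\lambda),s}-\beta\|_A^2\le54\,E\|\tilde\beta-\beta\|_A^2\qquad(s\ge1).$$

*For ridge regression, both inequalities remain true if $a^*(\lambda)$ is replaced by $\min\{a^*(\lambda),a_1\}$, where $a_1=(s+3)\lceil(\|A\|_{\mathcal L}/\lambda)^{1/2}/2\rceil$.*

The errors may be dependent and non-stationary, and their covariance need not be known. We have not optimized the constant. The last assertion shows that, for fixed $s$, the number of components need only be of the order of the square root of the number of gradient descent steps.

Numerical analysts have long asked whether conjugate gradients can reach the accuracy of the best directly regularized solution; see Jia (2017), who studies this under decay conditions on the singular values. With Tikhonov regularization as the benchmark, Theorem 1 gives a positive answer in mean square, up to a constant, for every matrix.

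### 3.2. Prediction at the design points

The second inequality of Theorem 1 excludes ordinary partial least squares. The next theorem shows that it has to.

**Theorem 2.** *Let $\varepsilon\sim N(0,\sigma^2I)$. With suprema over all $k$, $\sigma>0$, fixed designs $X$ and coefficients with $X\beta\ne0$,*

$$\sup\frac{E\min_i\|\hat\beta_i-\beta\|_A^2}{\inf_\lambda E\|\hat\beta^{\rm R}_\lambda-\beta\|_A^2}\asymp n^{1/3},\qquad
\sup\frac{E\min_i\|\hat\beta_i-\beta\|_A^2}{\inf_\lambda E\|\hat\beta^{\rm G}_\lambda-\beta\|_A^2}\asymp\frac{n^{1/2}}{\log n}.$$

*The orders are unchanged if the minimum is taken over the polygonal path joining successive iterates.*

Since the minimum is inside the expectation, the lower bounds apply to every way of selecting the number of components. They also show that, for the unpenalized criterion, the spectral factor of Hucker et al. (2025) cannot be replaced by an absolute constant.

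### 3.3. Prediction at new covariates

When $k$ is large, the norms $\|\cdot\|_A$ and $\|\cdot\|_\Sigma$ are not comparable, and a separate bound is required.

**Theorem 3.** *There are constants $c,C>0$, depending only on $\gamma$, with the following property. Let model (2) hold, $n\ge C$, $s\ge0$ and $\lambda>0$, and suppose that*

$$r=\sigma^{-2}E\|\hat\beta^{\rm R}_\lambda-\beta\|_\Sigma^2\le c.$$

*Then there are a deterministic $\lambda^*\ge0$ and an event $\Omega$, determined by $X$ and of probability at least $1-3e^{-cn}$, such that*

$$E\{\|\hat\beta_{a^*(\lambda^*),s}-\beta\|_\Sigma^2\,\mathbb I(\Omega)\}\le C\sigma^2r^{(s+1)/(s+2)}.$$

At a fixed noise level, partial least squares can therefore be stopped so as to predict consistently whenever the ridge risk tends to zero. Its rate is at worst the square root of the ridge rate. The exponent cannot be improved for any $s$.

**Theorem 4.** *In model (2), let $Z$ and $\varepsilon$ be independent and Gaussian. There are absolute constants $c,C>0$ such that, for all $n\ge1$ and $s\ge0$,*

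$$c\,n^{1/(s+2)}\le\sup\frac{E\min_i\|\hat\beta_{i,s}-\beta\|_\Sigma^2}{\inf_\lambda E\|\hat\beta^{\rm R}_\lambda-\beta\|_\Sigma^2}\le C\,n^{1/(s+2)},$$

*where the supremum is over all $k$, $\Sigma$, $\sigma$ and $\beta$ with $0<\|\beta\|_\Sigma\le\sigma$. The lower bound also holds for the polygonal path. The upper bound holds without normality, with $C$ depending on $\gamma$.*

For ordinary partial least squares the order is $n^{1/2}$. A bound on the signal-to-noise ratio is also part of the dominance theorems of Wu et al. (2026) and Kim et al. (2026).

### 3.4. Examples with few latent components

For $s=0$, the order in Theorem 4 is attained by $\Sigma=\mathrm{diag}(1,2,n^{-1},\ldots,n^{-1})$, with $k\asymp n^{3/2}$ and $\beta$ supported on the first two coordinates. This is a high-dimensional version of the latent variable model of Singer et al. (2016), and the population algorithm recovers $\beta$ in two steps.

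The sample algorithm fails because every iterate with $i\ge1$ satisfies

$$y^TK^{s+1}(y-X\hat\beta_{i,s})=0. \tag{4}$$

Unfitted noise along the many small eigenvalues of $K$ contributes a positive amount to (4). The algorithm must either fit that noise or cancel its contribution by overshooting the signal.

A stronger signal can reverse the comparison.

**Theorem 5.** *In the Gaussian model (2), let $\sigma=1$, $\Sigma=\mathrm{diag}(1,n^{-1/2}I_n)$ and $\beta=(1,0,\ldots,0)^T$. Then $\|\hat\beta_{1,s}-\beta\|_\Sigma^2=O_p(n^{-1})$ uniformly in $s$, whereas $\inf_\lambda E\|\hat\beta^{\rm R}_\lambda-\beta\|_\Sigma^2\ge cn^{-1/2}$ for some $c>0$ and all large $n$.*

Thus each of ordinary partial least squares and ridge regression can outperform the other by a factor of order $n^{1/2}$.

## 4. Practical issues

### 4.1. Corrected partial least squares estimator

Increasing $s$ suppresses the small eigenvalues in (4). We call $\hat\beta_{i,s}$ with $s=\max(1,\lceil\log n\rceil)$ the corrected estimator. For this order $n^{1/(s+2)}\le e$, so Theorems 1 and 4 show that it is within a constant factor of ridge regression under all three losses. By Theorem 5 it can be polynomially better. The lower bound in Theorem 4 shows that no order $s=o(\log n)$ achieves a bounded ratio at new covariates, although $s=1$ suffices at the design points.

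### 4.2. Computation and tuning

The normal equations for $\hat\beta_{i,s}$ involve only the numbers $b^TA^jb$ with $j<2i+s$. At most $i+s$ multiplications by $A$ are therefore needed, and $A$ is never diagonalized. Our results concern exact arithmetic.

Theorem 1 gives an explicit index for each ridge penalty. Theorems 2–4 compare what the methods can achieve when tuned with knowledge of the model. They do not include the cost of tuning either method from the data.

## Supplementary material

## S1. Proofs

### S1.1. Inequalities for the residual polynomials

Put $\bar y=n^{-1/2}y$, $f=n^{-1/2}X\beta$ and $\xi=n^{-1/2}\varepsilon$. Let $x_j$ be the positive eigenvalues of $K$, and let $\bar y_j,f_j,\xi_j$ be the coordinates along corresponding orthonormal eigenvectors. The measure $\nu=\sum_j\bar y_j^2\delta_{x_j}$ has $a$ atoms. Set $d\mu=x^sd\nu$ and $R_i(x)=1-xp_i(x)$.

The scaled residual of $\hat\beta_{i,s}$ is $R_i(K)\bar y$. Hence $R_i$ minimizes $\int R^2d\mu$ among polynomials of degree at most $i$ with $R(0)=1$, and

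$$\int R_iq\,d\mu=0\qquad\text{if }\deg q\le i,\ q(0)=0. \tag{S1}$$

Taking $q(x)=x$ gives (4). The $R_i$ are orthogonal polynomials for $x\,d\mu$. Consequently, $R_i$ has $i$ simple positive zeros, the zeros of successive polynomials strictly interlace, and $R_a$ vanishes at the atoms of $\nu$ (Hanke, 1995, Ch. 2). Since $\rho_i$ is the sum of the reciprocal zeros of $R_i$, it is strictly increasing.

Given $\lambda>0$, write $v=x/\lambda$ and $\phi=\min(1,v)$. In sums over $j$, functions of $x$ are evaluated at $x_j$. If $\rho_i\le2/\lambda$ and $v\le1$, then $1-x/z\in[-1,1]$ for every zero $z$ of $R_i$. Therefore

$$|R_i|\le1,\qquad0\le1-R_i\le2v\qquad(0\le v\le1). \tag{S2}$$

This applies to all $i\le a^*(\lambda)$, because $\rho_0=0$ is a candidate in (3).

The next lemma controls the rest of the spectrum. Dividing out the smallest zero is Nemirovskii's (1986) device, and the interpolated polynomial and its exponential bound come from Hucker & Reiß (2025). We keep the factor $x/z$ and use the exact identity (S3) to return to an integer index.

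**Lemma 1.** *For $0<\rho\le\rho_a$, let $R=R_{a^*(1/\rho)}$. There is $z=z(\rho)\ge1/\rho$, continuous in $\rho$, such that*

$$|R(x)|\le e^{1-\rho x}\quad(0\le x\le z),\qquad
\int_{x>z}R^2d\mu\le e\int_{x\le z}\frac xz\,e^{-2\rho x}d\mu.$$

*Proof.* Write $\rho=(1-\alpha)\rho_i+\alpha\rho_{i+1}$ with $0<\alpha\le1$, and put

$$\Delta=R_i-R_{i+1},\qquad T=R_i-\alpha\Delta=R_{i+1}+(1-\alpha)\Delta.$$

Then $R=T+\alpha\Delta$ if $\alpha\le1/2$, and $R=T-(1-\alpha)\Delta$ otherwise.

Let $w_1<\cdots<w_i$ be the zeros of $R_i$. The polynomial $T$ equals one at zero, has sign $(-1)^j$ at $w_j$, and has sign $(-1)^{i+1}$ at infinity. Its zeros thus satisfy $0<z_1<w_1<z_2<\cdots<w_i<z_{i+1}$, and $\sum_jz_j^{-1}=\rho$. Take $z=z_1$. Its reciprocal is the largest root of the monic polynomial $x^aT(1/x)$, whose coefficients are continuous in $\rho$. Hence $z$ is continuous.

Put $t=x/z$ and $Q=\prod_{j\ge2}(1-x/z_j)$, so that $T=(1-t)Q$. On $[0,z]$, interlacing gives

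$$0\le T\le R_i\le Q\le e^{t-\rho x}.$$

There $0\le\alpha\Delta\le Q$, and both expressions for $R$ yield $|R|\le Q$. This proves the first claim.

The polynomial $tQ-\alpha\Delta=Q-R_i$ has degree at most $i$ and vanishes at zero. By (S1) it is orthogonal to $T$ in $L^2(\mu)$. Likewise, $\Delta$ is orthogonal to $R_{i+1}$. It follows that

$$\int t(1-t)Q^2d\mu=\alpha\int T\Delta\,d\mu=\alpha(1-\alpha)\int\Delta^2d\mu. \tag{S3}$$

For $t>1$ we have $T^2\le t(t-1)Q^2$, so (S3) implies

$$\int_{x>z}T^2d\mu+\alpha(1-\alpha)\int\Delta^2d\mu\le\int_{x\le z}t(1-t)Q^2d\mu.$$

The second claim follows from $R^2\le2T^2+2\alpha(1-\alpha)\Delta^2$ and $(1-t)e^{2t}\le e/2$. ∎

**Lemma 2.** *Let $\omega\in\{0,1\}$, $R=R_{a^*(\lambda)}$, and $G=e^{-v}$ or $G=(1+v)^{-1}$. Then*

$$\int_{v>1}x^{-\omega}R^2d\nu\le11\int x^{-\omega}\phi^{s+1+\omega}G^2d\nu.$$

*For $G=(1+v)^{-1}$, the index may be replaced by $\min\{a^*(\lambda),a_1\}$.*

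*Proof.* If $1/\lambda>\rho_a$, the left side vanishes. Otherwise apply Lemma 1 with $\rho=1/\lambda$. It gives

$$\int_{x>z}x^{-\omega}R^2d\nu\le z^{-s-\omega}\int_{x>z}R^2d\mu
\le e\int_{x\le z}x^{-\omega}(x/z)^{s+1+\omega}e^{-2v}d\nu.$$

On $[0,z]$ we have $x/z\le\phi$. On $(\lambda,z]$ we have $\phi=1$ and $R^2\le e^2e^{-2v}$. The claim follows since $e+e^2<11$ and $e^{-v}\le G$.

Now let $R=R_{a_1}$ with $a_1<a^*(\lambda)$. Then $\rho_{a_1}\le1/\lambda$, so $R\ge1-v$ for $v\le1$. With $m=a_1/(s+3)$, the Dirichlet kernel

$$F(\|A\|_{\mathcal L}\sin^2t)=\frac{\sin\{(2m+1)t\}}{(2m+1)\sin t}$$

defines a polynomial of degree $m$ with $F(0)=1$ and $F^2\le\min(1,v^{-1})$ on the spectrum. Comparing the minimizer $R$ with $F^{s+3}$ yields

$$\int_{v>1}v^{-\omega}R^2d\nu\le\int_{v>1}v^sR^2d\nu
\le\int_{v>1}v^{-3}d\nu+2\int_{v\le1}v^{s+1}d\nu.$$

The right side is at most $8\int v^{-\omega}\phi^{s+1+\omega}(1+v)^{-2}d\nu$. ∎

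### S1.2. Proof of Theorem 1

Take $\omega=1$ for estimation and $\omega=0$ for prediction. The component of $\beta$ in the kernel of $A$ adds the same amount to every loss and can be omitted. The risk of $\tilde\beta$ is then

$$\sum_jx_j^{-\omega}\{G^2f_j^2+(1-G)^2E\xi_j^2\},$$

with $G=(1+v)^{-1}$ for ridge regression and $G=e^{-v}$ for gradient flow. In both cases $\phi\le2(1-G)$ and $\phi G\le1-G$, and $G\ge e^{-1}$ for $v\le1$.

Let $R$ be a residual polynomial satisfying (S2). Write the $j$th error of the fitted values as $(1-R)\xi_j-Rf_j$ when $v\le1$, and as $\xi_j-R\bar y_j$ when $v>1$. The loss is at most

$$2e^2\sum_jx_j^{-\omega}G^2f_j^2+8\sum_jx_j^{-\omega}\phi^2\xi_j^2+2\int_{v>1}x^{-\omega}R^2d\nu. \tag{S4}$$

Lemma 2 bounds the last term by a quadratic form in $\bar y$ with deterministic coefficients, and $E\bar y_j^2=f_j^2+E\xi_j^2$. If $s+\omega\ge1$, then $\phi^{s+1+\omega}G^2\le\min\{G^2,(1-G)^2\}$. The risk is therefore at most $2e^2+22$ times the squared bias of $\tilde\beta$, plus $32+22$ times its variance. ∎

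### S1.3. Proof of Theorem 2

From now on we take $\sigma=1$, by rescaling $y$. The constants $c,C$ may change from line to line and never depend on $s$.

*Upper bounds.* Let $r$ be the risk of the competitor at $\lambda$. Then

$$\sum_jG^2f_j^2\le r,\qquad n^{-1}\sum_j\phi^2\le4r,\qquad n^{-1}\sum_j\phi\le2r^{1/2}. \tag{S5}$$

If $r<1/(4n)$, then $G(x_j)>1/2$ for all $j$, and $\hat\beta_0=0$ has loss at most $4r$. Assume therefore that $r\ge1/(4n)$. By (S4) and Lemma 2,

$$E\|\hat\beta_{a^*(\lambda)}-\beta\|_A^2\le37\sum_jG^2f_j^2+30n^{-1}\sum_j\phi. \tag{S6}$$

Hucker et al. (2025) obtain a bound of this form for the interpolated path.

For ridge regression, apply (S6) at $\lambda/\theta$, where $0<\theta\le1$. Since $(1+\theta v)^{-1}\le G/\theta$ and $\min(1,\theta v)\le\phi^2+\theta\phi$, the risk is at most $C(r\theta^{-2}+\theta r^{1/2})$. The choice $\theta=\min(1,r^{1/6})$ gives $C\max(r,r^{2/3})\le Cn^{1/3}r$.

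For gradient flow, (S6) gives $Cr$ if $r>e^{-8}$. Otherwise put $L=\log(1/r)/8\ge1$. Let $\rho$ be the largest number in $(0,\min(1/\lambda,\rho_a)]$ with $z(\rho)\ge L\lambda$; it exists by Lemma 1. The polynomial $R=R_{a^*(1/\rho)}$ satisfies (S2), so (S4) applies.

If $\rho=\rho_a$, the last term of (S4) vanishes. If not, either $\rho=1/\lambda$ or $z=L\lambda$. In both cases, on $[0,z]$,

$$e^{-2\rho x}\le\min(1,e^{2L-2v}),\qquad x/z\le\min(1,v/L).$$

Lemma 1 thus gives, in all cases,

$$\int_{v>1}R^2d\nu\le11\int\{\mathbb I(v>1)+L^{-1}v\,\mathbb I(v\le1)\}\min(1,e^{2L-2v})\,d\nu.$$

By (S5), the expectation is at most $11(r^{3/4}+4r+2r^{1/2}/L)$. The risk ratio is hence at most $Cr^{-1/2}/\log(1/r)$, which is at most $Cn^{1/2}/\log n$ for $1/(4n)\le r\le e^{-8}$.

*Lower bounds.* Let $S\to0$ and $nS\to\infty$. Take $X=(nK)^{1/2}$ with

$$K=\mathrm{diag}(1,2,3S,\ldots,3S),\qquad f=S^{1/2}(1,1,0,\ldots,0)^T.$$

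With probability tending to one, $|\xi_1|,|\xi_2|\le S^{1/2}/10$ and $1/2\le\sum_{j>2}\xi_j^2\le2$. On this event, suppose that a point of the path has scaled fitted values $\tilde f$ with $\|\tilde f-f\|^2\le S/100$.

Then $\tilde f_2/\tilde f_1\le11/9$. On the first segment, however, $\tilde f$ is proportional to $K\bar y$, so $\tilde f_2/\tilde f_1\ge18/11$. On the other segments (4) holds by linearity, and

$$0=\bar y^TK(\bar y-\tilde f)\ge-0.66S+3S\{1/2-(2S)^{1/2}/10\}>0.$$

Both cases are impossible, so the expected minimal loss is at least $S/200$ for large $n$.

The ridge risk is at most $2S\lambda^2+2/n+9S^2/\lambda^2$. This equals $13/n$ for $S=n^{-2/3}$ and $\lambda=n^{-1/6}$. The gradient flow risk is at most $2Se^{-2/\lambda}+2/n+9S^2/\lambda^2$. This is at most $13/n$ for $S=n^{-1/2}/\log n$, $\lambda=1/\log n$ and large $n$. ∎

### S1.4. Proof of Theorem 3

Rotate the coordinates so that $\Sigma=\mathrm{diag}(\ell_1,\ldots,\ell_k)$. The columns of $X$ are $X_j=\ell_j^{1/2}Z_j$, and we put $K_{-j}=K-n^{-1}X_jX_j^T$. For $\kappa>0$ define $t_j=\min(1,\ell_j/\kappa)$ and

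$$u(\kappa)=\frac1n\sum_jt_j,\qquad d(\kappa)=\frac1n\sum_jt_j^2,\qquad
B(\kappa)=\sum_j\frac{\kappa^2\ell_j\beta_j^2}{(\ell_j+\kappa)^2}.$$

The ridge variance $D(\kappa)=n^{-1}E\,\mathrm{tr}\{\Sigma A(A+\kappa I)^{-2}\}$ is non-increasing in $\kappa$. The events $\Omega_\kappa=\{\Sigma\preceq2(A+\kappa I)\}$ increase with $\kappa$.

We use two standard concentration inequalities, with a constant $C_0\ge1$ depending on $\gamma$. The first concerns $n$ independent copies of a centred sub-Gaussian vector with covariance $\Gamma$, where $\|\Gamma\|_{\mathcal L}\le1$, $\mathrm{tr}\,\Gamma\le\delta n$ and $1/n\le\delta\le1$. Their sample second moment matrix is within $C_0\delta^{1/2}$ of $\Gamma$ in spectral norm with probability at least $1-e^{-\delta n}$ (Koltchinskii & Lounici, 2017, Theorem 9).

The second states that, for fixed $w_j\ge0$, with probability at least $1-2e^{-n}$,

$$\Big\|\sum_jw_j(Z_jZ_j^T-I)\Big\|_{\mathcal L}\le C_0\Big\{\Big(n\sum_jw_j^2\Big)^{1/2}+n\max_jw_j\Big\}. \tag{S7}$$

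This is Bernstein's inequality (Vershynin, 2018, Theorem 2.8.2) applied on a $1/4$-net of the unit sphere with at most $9^n$ points. Set $c_0=(2C_0)^{-2}$ and $C_1=16C_0$.

The next two lemmas are variants of the ridge analysis of Bartlett et al. (2020) and Tsigler & Bartlett (2023), with the symmetry argument of Zou et al. (2021). We prove the forms needed here.

**Lemma 3.** *Write $u=u(\kappa)$ and $d=d(\kappa)$.*

*(i) If $u\le c_0$ and $n\ge1/c_0$, then $\mathrm{pr}(\Omega_\kappa)\ge1-e^{-c_0n}$.*

*(ii) If $u\ge C_1d^{1/2}$, then $K\succeq(u\kappa/2)I$ with probability at least $1-2e^{-n}$. The same holds for each fixed $K_{-j}$.*

*(iii) The vector $g=\kappa(A+\kappa I)^{-1}\beta$ satisfies $E\{(\|g\|_A^2+\|g\|_\Sigma^2)\mathbb I(\Omega_\kappa)\}\le CB(\kappa)$.*

*Proof.* For (i), apply the first inequality to the rows of $X(\Sigma+\kappa I)^{-1/2}$ with $\delta=c_0$. It gives $\Sigma-A\preceq(\Sigma+\kappa I)/2$.

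For (ii), use (S7) with $w_j=\min(t_j,\zeta)$ and $\zeta=u/(8C_0)$, setting one weight to zero if a column is removed. Since $\min(t_j,\zeta)\ge t_j-t_j^2/\zeta$, the smallest eigenvalue divided by $\kappa$ is at least

$$u-d/\zeta-\zeta-C_0(d^{1/2}+\zeta)\ge3u/4-8C_0d/u-C_0d^{1/2}\ge u/2.$$

For (iii), put $g_0=\kappa(\Sigma+\kappa I)^{-1}\beta$. Then $(A+\kappa I)(g-g_0)=(\Sigma-A)g_0$, so on $\Omega_\kappa$

$$\|g-g_0\|_{A+\kappa I}\le2^{1/2}\|g_0\|_\Sigma+\|g_0\|_A.$$

The claim follows from $E\|g_0\|_A^2=\|g_0\|_\Sigma^2=B(\kappa)$. ∎

**Lemma 4.** *Let $r$ be the ridge risk at $\lambda$, and let $\kappa\ge\lambda$ be the unique solution of $\lambda/\kappa+u(\kappa)=c_0$. If $n\ge C$ and $r\le c$, then*

$$d(\kappa)\le324r,\qquad B(\kappa)\le Cr,\qquad D(\kappa)\le r.$$

*For every $n$, the inequality $r<1/(4n)$ implies $\|\beta\|_\Sigma^2\le4r$.*

*Proof.* The bound on $D$ follows from monotonicity. Let $H=A(A+\lambda I)^{-1}$ and $m_j=EH_{jj}$. Changing the sign of a column of $X$ shows that $EH$ is diagonal. If $h_j^Ty$ is the $j$th ridge coefficient, then $H_{jj}=h_j^TX_j$, and so $m_j^2\le n\ell_jE\|h_j\|^2$. Together with Jensen's inequality for the bias, this gives

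$$r\ge\sum_j\ell_j\beta_j^2(1-m_j)^2+n^{-1}\sum_jm_j^2. \tag{S8}$$

If $r<1/(4n)$, then every $m_j<1/2$, which proves the last assertion.

The Sherman–Morrison formula gives

$$H_{jj}=\frac{\ell_jq_j}{1+\ell_jq_j},\qquad q_j=n^{-1}Z_j^T(K_{-j}+\lambda I)^{-1}Z_j.$$

At most $n/2$ indices $l$ have $\ell_l\ge\kappa$. Let $w$ be the projection of $Z_j$ onto the orthogonal complement of the corresponding columns with $l\ne j$. Given these columns, $\|w\|^2$ has mean at least $n/2$ and variance at most $Cn$. Thus $\|w\|^2\ge n/4$ with probability at least $3/4$ for $n\ge C$.

Given these columns and $Z_j$, the mean of $w^T(K_{-j}+\lambda I)w$ is at most $c_0\kappa\|w\|^2$. This quadratic form is therefore at most $2\kappa\|w\|^2$ with probability at least $3/4$. The Cauchy–Schwarz inequality gives

$$\|w\|^4\le nq_j\,w^T(K_{-j}+\lambda I)w,$$

so $q_j\ge1/(8\kappa)$ with probability at least $1/2$. Hence $m_j\ge t_j/18$, and (S8) yields $d\le324r$.

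For small enough $c$ it follows that $C_1d^{1/2}\le c_0/2$. Either $\lambda\ge c_0\kappa/2$, or $u\ge c_0/2$ and Lemma 3(ii) applies. In both cases $K_{-j}+\lambda I\succeq(c_0\kappa/4)I$ with probability at least $3/4$. Also, $\mathrm{pr}(\|Z_j\|^2\le4n)\ge3/4$. Thus $q_j\le16/(c_0\kappa)$ with probability at least $1/2$, and $1-m_j\ge c\kappa/(\kappa+\ell_j)$. Now (S8) gives $B(\kappa)\le Cr$. ∎

To prove the theorem, take $\kappa$ from Lemma 4, and put $\theta_0=r^{1/(2s+4)}$ and $C_2=18C_1$. We may assume that $r\le1$. The required bound is $Cr/\theta_0^2$.

*Case 1: $u>C_2\theta_0$.* Here $u\ge C_1d^{1/2}$. Let $\Omega$ be the intersection of $\Omega_\kappa$ and $\{K\succeq(u\kappa/2)I\}$. Take $\lambda^*=0$, so that the estimator is the minimum-norm least squares solution $A^+b$.

On $\Omega$, every positive eigenvalue $x$ of $A$ satisfies $x+\kappa\le3x/u$. The variance contribution is therefore at most $9u^{-2}D(\kappa)$. If $\Pi_0$ projects onto the kernel of $A$, the conditional bias is $-\Pi_0\beta=-\Pi_0g$, with $g$ as in Lemma 3. On $\Omega$,

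$$\|\Pi_0g\|_\Sigma\le\|g\|_\Sigma+\|(I-\Pi_0)g\|_\Sigma\le\|g\|_\Sigma+(6/u)^{1/2}\|g\|_A.$$

Lemmas 3 and 4 bound the risk on $\Omega$ by $Cr/u^2\le Cr/\theta_0^2$.

*Case 2: $u\le C_2\theta_0$.* Put $\theta=\theta_0/(2C_2)$, $\lambda^*=\kappa/\theta$ and $\Omega=\Omega_\kappa$. Define $v$, $\phi$, $G=(1+v)^{-1}$ and $g=G(A)\beta$ using $\lambda^*$. Since $B(\lambda^*)\le B(\kappa)/\theta^2$,

$$E\{(\|g\|_A^2+\|g\|_\Sigma^2)\mathbb I(\Omega)\}\le Cr/\theta^2. \tag{S9}$$

Let $\hat\beta$, $R$ and $p$ belong to the index $a^*(\lambda^*)$. Let $\Pi$ project onto the eigenspaces of $A$ with eigenvalues in $[0,\lambda^*]$, and put $b_\varepsilon=n^{-1}X^T\varepsilon$. Then

$$\hat\beta-\beta=(I-\Pi)(\hat\beta-\beta)-\Pi R(A)\beta+\Pi p(A)b_\varepsilon. \tag{S10}$$

On $\Omega$, the squared $\Sigma$-norm of the first term is at most four times its squared $A$-norm, that is, at most $4\sum_{v>1}(\xi_j-R\bar y_j)^2$. By Lemma 2, the conditional expectation given $X$ is at most

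$$88\|g\|_A^2+96n^{-1}\sum_j\phi^{s+1}. \tag{S11}$$

For the second term, let $\psi=R\,\mathbb I(v\le1)-G$. By (S2), $|\psi|\le2v\le4vG$ for $v\le1$. Hence $(x+\lambda^*)\psi^2\le32xG^2$ for all $x\ge0$, and on $\Omega$

$$\|\Pi R(A)\beta\|_\Sigma\le\|g\|_\Sigma+8\|g\|_A.$$

In the third term, $p$ depends on $\varepsilon$. Its coefficient of $x^{j-1}$ is, up to sign, the $j$th elementary symmetric function of the reciprocal zeros of $R$. Its modulus is thus at most $(2/\lambda^*)^j/j!$, and

$$\|\Pi p(A)b_\varepsilon\|_\Sigma\le\sum_{j\ge1}\frac{2^j}{j!}\big\|(\lambda^*)^{-j}A^{j-1}\Pi b_\varepsilon\big\|_\Sigma.$$

The vectors on the right are linear in $\varepsilon$. Each has mean squared $\Sigma$-norm at most $4D(\lambda^*)$, because $(\lambda^*)^{-j}x^{j-1}\le2/(x+\lambda^*)$ on $[0,\lambda^*]$. By Minkowski's inequality, the third term has mean squared $\Sigma$-norm at most $4(e^2-1)^2r$.

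It remains to bound the sum in (S11). The columns with $\ell_j\ge\kappa$ contribute a matrix of rank at most $nd$ to $K$. The others contribute $\tau I+W$, where

$$\tau=n^{-1}\sum_{\ell_j<\kappa}\ell_j\le u\kappa,\qquad W=n^{-1}\sum_{\ell_j<\kappa}\ell_j(Z_jZ_j^T-I).$$

By independence, $E\|W\|^2\le Cnd\kappa^2$. If $w_1,\ldots,w_n$ are the eigenvalues of $W$, Weyl's inequality gives

$$n^{-1}\sum_j\phi^{s+1}\le d+(2\theta u)^{s+1}+n^{-1}\sum_{j=1}^n\min(1,2|w_j|/\lambda^*)^{s+1}.$$

The last term has expectation at most $Cd$ for $s\ge1$, and at most $Cd^{1/2}$ for $s=0$. Moreover, $(2\theta u)^{s+1}\le\theta_0^{2s+2}=r/\theta_0^2$. Since $d\le324r$, the whole expectation is at most $Cr/\theta_0^2$. Together with (S9), this bounds all three terms of (S10). In both cases, Lemma 3 gives the stated probability of $\Omega$. ∎

### S1.5. Proof of Theorem 4

*Upper bound.* Let $r$ be the ridge risk at any $\lambda$. If $r<1/(4n)$, Lemma 4 shows that the zero estimator has loss at most $4r$. If $r\ge1/(4n)$ and either $r>c$ or $n<C$, its loss is at most $1\le Cr$. In the remaining case, use Theorem 3 on $\Omega$ and the zero estimator outside $\Omega$. The expected minimal loss is at most

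$$Cr(4n)^{1/(s+2)}+3e^{-cn}\le Crn^{1/(s+2)}.$$

*Lower bound.* Put $N=n^{1/(s+2)}$. For bounded $N$, take $k=1$, $\Sigma=1$ and $\beta=n^{-1/2}$. The optimal ridge risk is at most $1/n$. With probability bounded away from zero, $b<0$, and then the whole path has loss at least $1/n$.

It therefore suffices to consider arbitrary sequences $(n,s)$ with $N\to\infty$. For an absolute constant $M\ge3$ chosen below, set

$$m=\lceil Mn^2/N\rceil,\qquad\eta=m/n^2,\qquad S=n/m=1/(n\eta),$$

$$\Sigma=\mathrm{diag}(1,2,n^{-1}I_m),\qquad\beta=S^{1/2}(1,1,0,\ldots,0)^T.$$

Eventually,

$$\eta\le2M/N,\qquad S\le n^{-1/2},\qquad s+2\le\log n,\qquad\eta^{s+1}\ge M^{s+2}S. \tag{S12}$$

In particular, $nS\to\infty$ and $\|\beta\|_\Sigma\le1$.

Consider ridge regression at $\lambda=\eta^{1/2}$. We have $u(\lambda)\le2/n+\eta^{1/2}\le c_0$ and $B(\lambda)\le2S\eta=2/n$. By Lemma 3, the bias contributes at most $C/n$ on $\Omega_\lambda$. On this event $(A+\lambda I)^{-1}\preceq2\Sigma^{-1}$, so the first two coordinates contribute at most $4/n$ to the variance. Outside this event the two contributions are at most $4S$ and $3/(n\lambda)$, which are bounded. The other coordinates contribute at most $m/(n^3\lambda^2)=1/n$ to the expected variance, since $A(A+\lambda I)^{-2}\preceq A/\lambda^2$. Thus the ridge risk is at most $C/n$.

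We next bound the loss along the path. Write $K=K_1+\eta(I+W)$, where $K_1$ comes from the first two columns. By (S7), $\|W\|_{\mathcal L}\le2C_0S^{1/2}$ with probability tending to one. The non-zero eigenvalues of $K_1$ converge in probability to 1 and 2.

Let $\Pi$ project onto the two leading eigenvectors of $K$. Since $\xi$ is independent of $K$, we have $E\|\Pi\xi\|^2=2/n=o(S)$. By Weyl's inequality and the law of large numbers, the following hold on events of probability tending to one. The two leading eigenvalues of $K$ lie in $[1/2,3]$, the others lie within $2C_0\eta S^{1/2}$ of $\eta$, and

$$\|\Pi\bar y\|\le3S^{1/2},\qquad\|(I-\Pi)\bar y\|=1+o(1),\qquad b_2/b_1=2+o(1).$$

On these events, suppose that a point $\tilde\beta$ of the path has loss at most $S/100$. Its first two coordinates are within $S^{1/2}/10$ of $S^{1/2}$, so it is not proportional to $b$. It thus lies beyond the first segment and satisfies (4). Writing $\tilde\beta=n^{-1/2}X^Th$, we obtain

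$$\bar y^TK^{s+1}(\bar y-Kh)=0. \tag{S13}$$

The loss in the last $m$ coordinates is $S\eta^2h^T(I+W)h$, whence $\eta\|h\|\le1/5$. The bound on the first two coordinates gives $\|K_1h\|\le3S^{1/2}$. From

$$\Pi(K-\eta I)h=\Pi K_1h+\eta\Pi Wh$$

it follows that $\|\Pi h\|\le CS^{1/2}$. The two leading eigenvectors therefore contribute at most $C_33^{s+1}S$ in modulus to (S13), where $C_3$ does not depend on $M$.

By (S12), $(s+1)S^{1/2}\to0$. The other eigenvalues of $K^{s+1}$ are hence $\eta^{s+1}\{1+o(1)\}$, uniformly, and their contribution to (S13) is at least

$$\eta^{s+1}\{4/5-o(1)\}\ge M^{s+2}S/2.$$

For $M>2C_3$ this contradicts (S13). The expected minimal loss is thus eventually at least $S/200$, and the risk ratio is at least $cnS\ge cN/(2M)$. ∎

### S1.6. Proof of Theorem 5

By Lemma 4, every ridge risk is either bounded away from zero or, for some $\kappa>0$, at least

$$c\{\kappa^2/(1+\kappa)^2+\min(1,n^{-1}\kappa^{-2})\}.$$

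This is at least a constant times $n^{-1/2}$.

Write $K=K_1+K_2$, where $K_1$ comes from the first column. Then $\|K_2\|_{\mathcal L}=O_p(n^{-1/2})$. The largest eigenvalue of $K$ is $1+O_p(n^{-1/2})$, and the others are at most $\|K_2\|_{\mathcal L}$. Also $\|\bar y\|=O_p(1)$ and $b_1=1+O_p(n^{-1/2})$. Since $\bar y^TK\bar y\ge b_1^2$, the squared leading coordinate of $\bar y$ is at least $1-o_p(1)$. Hence, uniformly in $s$,

$$\rho_1=\frac{\bar y^TK^{s+1}\bar y}{\bar y^TK^{s+2}\bar y}=1+O_p(n^{-1/2}).$$

The loss of $\hat\beta_{1,s}=\rho_1b$ is $(\rho_1b_1-1)^2+n^{-1/2}\rho_1^2\,\bar y^TK_2\bar y=O_p(n^{-1})$. ∎

## References

Ali, A., Kolter, J. Z. & Tibshirani, R. J. (2019). A continuous-time view of early stopping for least squares. *Proc. AISTATS*. arXiv:1810.10082.

Bartlett, P. L., Long, P. M., Lugosi, G. & Tsigler, A. (2020). Benign overfitting in linear regression. *Proc. Nat. Acad. Sci.* **117**, 30063–70.

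Blanchard, G. & Krämer, N. (2016). Convergence rates of kernel conjugate gradient for random design regression. *Anal. Appl.* **14**, 763–94.

Butler, N. A. & Denham, M. C. (2000). The peculiar shrinkage properties of partial least squares regression. *J. R. Statist. Soc. B* **62**, 585–93.

Dhillon, P. S., Foster, D. P., Kakade, S. M. & Ungar, L. H. (2013). A risk comparison of ordinary least squares vs ridge regression. *J. Mach. Learn. Res.* **14**, 1505–11.

Frank, I. E. & Friedman, J. H. (1993). A statistical view of some chemometrics regression tools. *Technometrics* **35**, 109–35.

Hanke, M. (1995). *Conjugate Gradient Type Methods for Ill-Posed Problems*. Harlow: Longman.

Helland, I. S. (1988). On the structure of partial least squares regression. *Commun. Statist. Simul. Comput.* **17**, 581–607.

Hucker, L. & Reiß, M. (2025). Early stopping for conjugate gradients in statistical inverse problems. arXiv:2406.15001.

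Hucker, L., Reiß, M. & Stark, T. (2025). Comparing regularisation paths of (conjugate) gradient estimators in ridge regression. arXiv:2503.05542.

Jia, Z. (2017). The regularization theory of the Krylov iterative solvers LSQR and CGLS for linear discrete ill-posed problems, part I. arXiv:1701.05708.

Kim, J., Fu, H., Bartlett, P., Lee, J. D. & Wu, J. (2026). Principal component regression dominates all monotone spectral filters for linear regression. arXiv:2609.39440.

Koltchinskii, V. & Lounici, K. (2017). Concentration inequalities and moment bounds for sample covariance operators. *Bernoulli* **23**, 110–33.

Lu, T., Goodhill, G. J. & Hu, H. (2026). Optimal spectral shrinkage via Krylov approximation. arXiv:2611.02122.

Nemirovskii, A. S. (1986). The regularizing properties of the adjoint gradient method in ill-posed problems. *USSR Comput. Math. Math. Phys.* **26**, 7–16.

Singer, M., Krivobokova, T., Munk, A. & de Groot, B. (2016). Partial least squares for dependent data. *Biometrika* **103**, 351–62.

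Tsigler, A. & Bartlett, P. L. (2023). Benign overfitting in ridge regression. *J. Mach. Learn. Res.* **24**(123), 1–76.

Vershynin, R. (2018). *High-Dimensional Probability*. Cambridge: Cambridge University Press.

Wold, H. (1966). Estimation of principal components and related models by iterative least squares. In *Multivariate Analysis*, Ed. P. R. Krishnaiah, pp. 391–420. New York: Academic Press.

Wu, J., Bartlett, P. L., Kakade, S. M., Lee, J. D. & Yu, B. (2026). Risk comparisons in linear regression: implicit regularization dominates explicit regularization. *Proc. COLT*. arXiv:2509.17251.

Zou, D., Wu, J., Braverman, V., Gu, Q., Foster, D. P. & Kakade, S. M. (2021). The benefits of implicit regularization from SGD in least squares problems. *Adv. Neural Info. Proces. Syst.* **34**.
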